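\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,bm,enumitem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ww}{\bm{w}}
\newcommand{\ee}{\bm{e}}
\newcommand{\unc}{\bm{k}}
\newcommand{\udf}{\bm{\varphi}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Ave}{Ave}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
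\allowdisplaybreaks

\begin{document}

\title[Almost greedy bases without the approximation property]{Almost greedy bases in Banach spaces without the approximation property and the critical growth of conditionality constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct superreflexive Banach spaces that have an almost greedy basis and fail the approximation property. So, the thresholding greedy algorithm can converge, and be almost optimal, in a space with no Schauder basis. We determine how conditional such a basis must be: given $1<p<\infty$, there is an example with fundamental function $(m^{1/p})_{m=1}^\infty$ and conditionality constants $O(\kappa_m)$ if and only if $\kappa_m/\log^* m\to\infty$, where $\log^*$ is the iterated logarithm. In the opposite direction, we show that the Kalton--Peck space, which is superreflexive and has a Schauder basis, has no quasi-greedy basis. Finally, we prove that every Banach space that has a quasi-greedy basis and does not contain $c_0$ has a conditional quasi-greedy basis.
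\end{abstract}

\maketitle

\section{Introduction}\noindent
Our starting point is the theorem that tells when the thresholding greedy algorithm converges. By a \emph{basis} of a Banach space $\XX$ over the real or complex field $\FF$ we mean a bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ that spans a dense subspace and has a bounded sequence $(\xx_n^*)_{n=1}^\infty$ of biorthogonal functionals. A finite set $A\subseteq\NN$ is a \emph{greedy set} of $f\in\XX$ if $\abs{\xx_n^*(f)}\ge\abs{\xx_k^*(f)}$ for all $n\in A$ and $k\notin A$. We write
\[
S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n .
\]

\begin{theorem}[\cite{Woj}; see also {\cite[Theorem 4.1]{AABW}}]\label{thm:W}
For a basis $\XB$ of a Banach space $\XX$ the following are equivalent.
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=ii]
\item There is $C$ such that $\norm{S_A(f)}\le C\norm{f}$ for all $f\in\XX$ and all greedy sets $A$ of $f$.
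\item $\lim_m S_{A_m}(f)=f$ whenever $f\in\XX$ and each $A_m$ is a greedy set of $f$ with $m$ elements.
\end{enumerate}
\end{theorem}

These bases, which go back to Konyagin and Temlyakov \cite{KT}, are called \emph{quasi-greedy}. A basis is \emph{almost greedy} \cite{DKKT} if it satisfies the stronger condition that
\[
\norm{f-S_A(f)}\le C\norm{f-S_B(f)}
\]
whenever $A$ is a greedy set of $f$ and $\abs{B}\le\abs{A}$.

Theorem~\ref{thm:W} is the nonlinear counterpart of Banach's characterization of Schauder bases by the boundedness of the partial sum projections. Two basic facts about a space with a Schauder basis are that it has the approximation property, and that it has a conditional Schauder basis. The second one is a theorem of Pe{\l}czy\'nski and Singer \cite{PS}. Comparing the two theories raises the following problems.

\begin{question}\label{q:main}
Let $\XX$ be a Banach space.
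\begin{enumerate}[label=(\alph*), leftmargin=*]
\item If $\XX$ has a quasi-greedy basis, must it have a Schauder basis or, at least, the approximation property?
\item If $\XX$ is reflexive and has a Schauder basis, must it have a quasi-greedy basis?
\item If $\XX$ is reflexive and has a quasi-greedy basis, must it have a conditional one?
\end{enumerate}
\end{question}

Some restriction is needed in (b) and (c), since $C[0,1]$ has no quasi-greedy Schauder basis and all those of $c_0$ are unconditional \cite{DKK}. As for (a), the literature has concentrated on whether the given basis is itself a Schauder basis, possibly after a rearrangement; see \cite[Question 2]{Berna}, \cite[Problem 13.6]{AABW} and \cite[Problem 14]{AAT}. Bases with no such rearrangement were found in \cite{AABBL} with bidemocracy in place of quasi-greediness, and an almost greedy one was found in \cite{AABB} in a nonlocally convex space. Question (a) concerns the space instead of the basis. Our main result answers it in the negative, even for almost greedy bases of superreflexive spaces.

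Recall that $\XX$ has the \emph{approximation property} (resp., the \emph{compact approximation property}) if $\Id_\XX$ is a limit, uniformly on compact sets, of finite-rank (resp., compact) operators. If the finite-rank operators can be chosen uniformly bounded, $\XX$ has the \emph{bounded approximation property}. The \emph{conditionality constants} and the \emph{fundamental function} of a basis are
\[
\unc_m[\XB,\XX]=\sup_{\abs{A}\le m}\norm{S_A},\qquad
\udf_m[\XB,\XX]=\sup_{\abs{A}\le m,\;\varepsilon}\norm{\Ind_{\varepsilon,A}},
\]
where $\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\,\xx_n$ and the $\varepsilon_n$ are scalars of modulus one. We drop $\varepsilon$ if all of them equal $1$. We denote by $\log^*m$ the number of times that $\log_2$ must be applied to $m$ to reach a number not larger than $1$.

\begin{theorem}\label{thm:Main}
Let $1<p<\infty$ and $\alpha>1$. There is a superreflexive Banach space $\XX$ that fails the compact approximation property and has an almost greedy basis $\XB$ with
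\[
\udf_m[\XB,\XX]\approx m^{1/p},\qquad \unc_m[\XB,\XX]\lesssim(\log^*m)^\alpha,\qquad m\ge2.
\]
In particular, $\XX$ is not isomorphic to a complemented subspace of any space with a Schauder basis.
\end{theorem}

To put the bound on $\unc_m$ in perspective, every quasi-greedy basis satisfies $\unc_m\lesssim\log m$ \cite{DKK}. Refining work of Garrig\'os and Wojtaszczyk \cite{GW}, Ansorena \cite[Theorem 1.5]{Ans} realized the growth $(\log m)^\beta$, $\abs{1/2-1/p}\le\beta<1$, by almost greedy bases of $\ell_p$. The aim of that line of research is to read the structure of a space from the conditionality constants of its bases. We show that these constants do detect the approximation property, and that $\alpha=1$ is impossible in Theorem~\ref{thm:Main}.

\begin{theorem}\label{thm:BAP}
Let $\XB$ be a quasi-greedy basis of a Banach space $\XX$. Suppose that $\XX$ has nontrivial type or, more generally, that there are $0<\mu\le\nu<1$ with
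\begin{equation}\label{eq:power}
\abs{A}^{\mu}\lesssim\norm{\Ind_{\varepsilon,A}}\lesssim\abs{A}^{\nu}
\end{equation}
for all finite sets $A$ and all signs $\varepsilon$. If
\[
\liminf_m\frac{\unc_m[\XB,\XX]}{\log^*m}<\infty,
\]
then $\XX$ has the bounded approximation property.
\end{theorem}

If superreflexivity is not required, no gap remains between the two results.

\begin{theorem}\label{thm:Sharp}
Let $1<p<\infty$, and let $(\kappa_m)_{m=2}^\infty$ be a sequence in $[1,\infty)$. The following are equivalent.
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=ii]
\item Some Banach space $\XX$ without the approximation property has an almost greedy basis $\XB$ with $\udf_m[\XB,\XX]\approx m^{1/p}$ and $\unc_m[\XB,\XX]\lesssim\kappa_m$ for $m\ge2$.
\item $\lim_m\kappa_m/\log^*m=\infty$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:BAP} is in the spirit of the theorem of Johnson and Szankowski \cite{JS}, which derives the approximation property from a sufficiently slow growth of the distances from the finite-dimensional subspaces to Euclidean spaces. Here the space need not be close to a Hilbert space.

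We complete the picture by answering the other two parts of Question~\ref{q:main}. The answer to (b) is negative. Hence, among superreflexive spaces, neither of the two kinds of bases guarantees the existence of the other.

\begin{theorem}\label{thm:KP}
The real Kalton--Peck space $Z_2$, which is superreflexive and has a Schauder basis, has no quasi-greedy basis.
\end{theorem}

The answer to (c) is positive. The general constructions of conditional quasi-greedy bases in \cite{Woj,DKK,AADK,Ans} require a complemented subspace with a symmetric or subsymmetric basis. So, they do not reach, for instance, Tsirelson's space or its dual. We remove that requirement.

\begin{theorem}\label{thm:PS}
Let $\XX$ be a Banach space with a quasi-greedy basis. If $\XX$ contains no copy of $c_0$, then $\XX$ has a conditional quasi-greedy basis.
\end{theorem}

We do not know whether $c_0$ itself is the only exception.

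Section~\ref{sect:prelim} collects the general facts that we need. In Section~\ref{sect:Main} we build the spaces without the approximation property and prove Theorem~\ref{thm:Main}. Theorems~\ref{thm:BAP} and \ref{thm:Sharp} are proved in Section~\ref{sect:BAP}, and Theorems~\ref{thm:KP} and \ref{thm:PS} in Section~\ref{sect:exist}. The symbols $\lesssim$ and $\approx$ denote inequality and equivalence up to multiplicative constants. For unexplained terminology we refer to \cite{AK}.

\section{Preliminary results}\label{sect:prelim}\noindent
We will use two standard facts, proved in \cite{DKKT} for Schauder bases and in \cite{AABW} in the present generality. First, a basis is almost greedy if and only if it is quasi-greedy and \emph{democratic}, that is, $\norm{\Ind_A}\lesssim\norm{\Ind_B}$ whenever $\abs{A}\le\abs{B}$. Second, every quasi-greedy basis satisfies
\begin{equation}\label{eq:TQG}
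\min_{n\in A}\abs{\xx_n^*(f)}\,\norm{\Ind_{\varepsilon,A}}\lesssim\norm{f}
\end{equation}
for all $f\in\XX$, all nonempty finite sets $A$, and all signs $\varepsilon$.

By \eqref{eq:TQG}, $\norm{\Ind_{\varepsilon,A}}$ is equivalent to its average over all choices of real signs. Since nontrivial type implies finite cotype, \eqref{eq:power} holds for every quasi-greedy basis of a space with nontrivial type. Also, an almost greedy basis satisfies $\norm{\Ind_{\varepsilon,A}}\approx\udf_{\abs{A}}$.

Let $V$ be a countably infinite set. We denote by $(\ee_a)_{a\in V}$ the unit vectors of $\FF^V$, by $c_{00}$ their linear span, and by $(\ee_a^*)_{a\in V}$ the coordinate functionals. Given $1<p<\infty$, with conjugate exponent $p'$, we use on weak $\ell_p$ the norm
\[
\norm{f}_{p,\infty}=\sup_{0<\abs{A}<\infty}\abs{A}^{-1/p'}\sum_{a\in A}\abs{f(a)}.
\]
For $t>0$, consider the soft thresholding map
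\[
\tau_t\colon\FF\to\FF,\qquad \tau_t(z)=\max\{\abs{z}-t,0\}\sgn(z).
\]
It is $1$-Lipschitz, being the difference between the identity and the metric projection onto a closed disc. We say that a Banach space $\WW$ with $c_{00}\subseteq\WW\subseteq\FF^V$ is \emph{$p$-admissible} if
\begin{enumerate}[label=(A\arabic*), leftmargin=*]
\item\label{A1} $\norm{f}_{p,\infty}\lesssim\norm{f}_\WW$ for $f\in\WW$;
\item\label{A2} $\norm{\Ind_{\varepsilon,A}}_\WW\lesssim\abs{A}^{1/p}$ for all finite sets $A\subseteq V$ and all signs $\varepsilon$; and
\item\label{A3} $\norm{\tau_t\circ f}_\WW\le\norm{f}_\WW$ for all $f\in\WW$ and $t>0$.
\end{enumerate}
Note that $\tau_t\circ f\in c_{00}$ by \ref{A1}. Condition \ref{A3} is the familiar contraction property of Sobolev norms and Dirichlet forms. We denote by $\WW_0$ the closure of $c_{00}$ in $\WW$.

\begin{lemma}\label{lem:AG}
If $\WW$ is $p$-admissible, then the unit vectors form an almost greedy basis of $\WW_0$ with fundamental function equivalent to $(m^{1/p})_{m=1}^\infty$.
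\end{lemma}

\begin{proof}
By \ref{A1} and \ref{A2}, the unit vectors form a basis of $\WW_0$ with $\norm{\Ind_{\varepsilon,A}}_\WW\approx\abs{A}^{1/p}$. It remains to check quasi-greediness. Let $A\ne\emptyset$ be a greedy set of $f$, and put $t=\min_{a\in A}\abs{f(a)}$. If $t=0$, then $S_A(f)=f$. Otherwise, with $\varepsilon_a=\sgn(f(a))$,
\[
S_A(f)=\tau_t\circ f+t\,\Ind_{\varepsilon,A}.
\]
Since $t\abs{A}^{1/p}\le\norm{f}_{p,\infty}$, the three conditions give $\norm{S_A(f)}_\WW\lesssim\norm{f}_\WW$.
\end{proof}

Although \ref{A3} is nonlinear, it survives real interpolation with $\ell_p$. We will combine this with a theorem of Beauzamy \cite{Beau}: if one of the spaces of a Banach couple $(\XX_0,\XX_1)$ is uniformly convex, $0<\theta<1$ and $1<q<\infty$, then $(\XX_0,\XX_1)_{\theta,q}$ is superreflexive.

\begin{lemma}\label{lem:interp}
Let $\YY$ be $p$-admissible and $0<\theta<1$. Then $\WW=(\ell_p,\YY)_{\theta,2}$ is superreflexive and $p$-admissible.
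\end{lemma}

\begin{proof}
Superreflexivity is Beauzamy's theorem. The norm of $\WW$ is given by
\[
\norm{f}_\WW^2=\int_0^\infty\bigl(u^{-\theta}K(u,f)\bigr)^2\frac{du}{u},\qquad
K(u,f)=\inf_{f=g+h}\bigl(\norm{g}_p+u\norm{h}_\YY\bigr).
\]
Condition \ref{A1} holds because both endpoints embed into weak $\ell_p$. Condition \ref{A2} follows from the standard inequality (see \cite{BL})
\begin{equation}\label{eq:interp}
\norm{f}_\WW\lesssim\norm{f}_p^{1-\theta}\norm{f}_\YY^{\theta},\qquad f\in\ell_p\cap\YY.
\end{equation}
If $f=g+h$ with $g\in\ell_p$ and $h\in\YY$, then $\abs{\tau_t\circ f-\tau_t\circ h}\le\abs{g}$ pointwise, and $\norm{\tau_t\circ h}_\YY\le\norm{h}_\YY$. Hence $K(u,\tau_t\circ f)\le K(u,f)$ for all $u>0$, and \ref{A3} follows.
\end{proof}

\section{Almost greedy bases of spaces without the approximation property}\label{sect:Main}\noindent
Fix $1<p<\infty$ and put $\delta=\min\{1/p,1/p'\}$. Our spaces will be Sobolev-type spaces on a graph arranged in finite levels, so Lemma~\ref{lem:AG} will take care of the greedy algorithm. To rule out linear approximation we follow Enflo \cite{Enflo}, and show that the normalized trace of an operator changes little from each level to the next. As in Szankowski's work \cite{Sza}, the traces are compared by means of families of sets with small intersections. Democracy only allows a bounded gain from sets of any single size. So, we add up the gains coming from many different sizes.

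Define powers of two by
\[
r_1=4,\qquad r_{j+1}=r_j^{r_j},\quad j\in\NN.
\]
We have $r_{j+1}\ge r_j^4$ and $r_{j+1}\ge2^{r_j}$. In particular,
\begin{equation}\label{eq:logstar}
j\le\log^*m\quad\text{whenever}\quad r_j\le m.
\end{equation}
Let $V$ be the union of pairwise disjoint sets $V_j$, $j\in\NN$, with $\abs{V_j}=r_j^6$. The next lemma uses the well-known set system formed by the graphs of polynomials (see, e.g., \cite{NW}).

\begin{lemma}\label{lem:design}
For each $j\in\NN$ there are a map $\pi\colon V_{j+1}\to V_j$ and a partition of $V_{j+1}$ into sets with $r_j^3$ elements, called blocks, such that
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=iii]
\item all the sets $\pi^{-1}(a)$, $a\in V_j$, have the same cardinality $D_j\ge r_j$;
\item $\pi$ is one-to-one on each block; and
\item $\abs{\pi(B)\cap\pi(B')}\le2r_j$ for any two different blocks $B$ and $B'$.
\end{enumerate}
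\end{lemma}

\begin{proof}
Let $\KK$ be the field with $r_j^3$ elements, and let $\mathcal P$ be the set of polynomials over $\KK$ of degree at most $2r_j-2$. Since $\abs{\mathcal P\times\KK}=r_j^{6r_j}=r_{j+1}^6$, we can identify $V_j$ with $\KK\times\KK$ and $V_{j+1}$ with $\mathcal P\times\KK$. The identifications used for different values of $j$ need not be related. Take as blocks the sets $\{P\}\times\KK$, and put $\pi(P,\xi)=(\xi,P(\xi))$. Then (i) holds with $D_j=r_j^{6r_j-6}$, and (ii) is clear. Two different members of $\mathcal P$ agree at no more than $2r_j-2$ points, which gives (iii).
\end{proof}

Let $(L_j)_{j=1}^\infty$ be integers with $1\le L_j\le\log_2r_j$. Set
\[
\Sigma_j=\{2^ir_j^2\colon1\le i\le L_j\},\qquad\Sigma=\bigcup_{j=1}^\infty\Sigma_j.
\]
Thus $\Sigma_j$ consists of $L_j$ powers of two lying in $(r_j^2,r_j^3]$, and these sets are pairwise disjoint. For $s\in\Sigma_j$, let $\mathcal A_s$ be the family of all sets with $s$ elements that are contained in a block of $V_{j+1}$, and define
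\[
N_s(f)=s^{-1/p'}\max_{A\in\mathcal A_s}\sum_{b\in A}\abs{f(b)-f(\pi(b))},\qquad f\in\FF^V.
\]
Let $\YY$ be the space of all $f\in\FF^V$ with
\[
\norm{f}_\YY:=\norm{f}_{p,\infty}+\sum_{s\in\Sigma}N_s(f)<\infty.
\]
This norm dominates the supremum norm and is lower semicontinuous for pointwise convergence. Hence $\YY$ is a Banach space.

\begin{lemma}\label{lem:Y}
The space $\YY$ is $p$-admissible, and
\begin{equation}\label{eq:SA}
\sup_{\abs{A}\le m}\norm{S_A}_{\YY\to\YY}\lesssim1+\sum_{j\colon r_j\le m}L_j,\qquad m\in\NN.
\end{equation}
\end{lemma}

\begin{proof}
Condition \ref{A1} is obvious, and \ref{A3} holds because $\tau_t$ is $1$-Lipschitz and vanishes at zero. If $A\in\mathcal A_s$, the $2s$ points $b$ and $\pi(b)$, $b\in A$, are all different. Therefore,
\begin{equation}\label{eq:Ns}
N_s(f)\le s^{-1/p'}\sup_{\abs{E}=2s}\sum_{a\in E}\abs{f(a)}\le\min\left\{2s^{1/p}\norm{f}_\infty,\;s^{-1/p'}\norm{f}_1\right\}.
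\end{equation}
Since $\Sigma$ consists of powers of two, for any set $A$ with $\abs{A}=m$ we obtain
\[
\sum_{s\in\Sigma}N_s(\Ind_{\varepsilon,A})\le\sum_{s\in\Sigma,\,s\le m}2s^{1/p}+\sum_{s\in\Sigma,\,s>m}m\,s^{-1/p'}\lesssim m^{1/p}.
\]
This proves \ref{A2}. If $\abs{A}\le m$, the first inequality in \eqref{eq:Ns} gives
\[
N_s(S_A(f))\le\min\{2,m/s\}^{1/p'}\norm{f}_{p,\infty}.
\]
Summing over $s$ we get $\norm{S_A}_{\YY\to\YY}\lesssim1+\abs{\Sigma\cap[1,m]}$, and \eqref{eq:SA} follows.
\end{proof}

We now introduce the test vectors. For $s\in\Sigma$, let $\Omega_s$ be the finite set of all pairs $\omega=(A,\varepsilon)$ with $A\in\mathcal A_s$ and $\varepsilon\in\{-1,1\}^A$. For such a pair we put
\[
\yy_\omega=s^{-1/p}\sum_{b\in A}\varepsilon_b\,(\ee_b+\ee_{\pi(b)}),\qquad
\yy_\omega^*=s^{-1/p'}\sum_{b\in A}\varepsilon_b\,(\ee_b^*-\ee_{\pi(b)}^*).
\]
The key point is that, as $s$ varies, both the vectors and the functionals satisfy an upper $c_0$-estimate.

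\begin{lemma}\label{lem:test}
There is a constant $C$ such that, for every finite set $\Gamma\subseteq\Sigma$, every choice of $\omega_s\in\Omega_s$, and all scalars with $\abs{\lambda_s}\le1$,
\begin{align}
\Bigl\|\sum_{s\in\Gamma}\lambda_s\,\yy_{\omega_s}\Bigr\|_\YY&\le C,&
\Bigl\|\sum_{s\in\Gamma}\lambda_s\,\yy^*_{\omega_s}\Bigr\|_{\YY^*}&\le1,\label{eq:testY}\\
\Bigl\|\sum_{s\in\Gamma}\yy_{\omega_s}\Bigr\|_p&\le C\abs{\Gamma}^{1/p},&
\Bigl\|\sum_{s\in\Gamma}\yy^*_{\omega_s}\Bigr\|_{p'}&\le C\abs{\Gamma}^{1/p'}.\label{eq:testp}
\end{align}
\end{lemma}

\begin{proof}
The function $\abs{\yy_{\omega_s}}$ equals $s^{-1/p}$ at $2s$ points and vanishes elsewhere. So, at each point, the nonzero numbers among $\abs{\yy_{\omega_s}}$, $s\in\Gamma$, are different terms of a fixed geometric progression. Consequently,
\[
\Bigl(\sum_{s\in\Gamma}\abs{\yy_{\omega_s}}\Bigr)^p\lesssim\sum_{s\in\Gamma}\abs{\yy_{\omega_s}}^p
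\]
pointwise. This gives the first inequality in \eqref{eq:testp}, and the second one is proved in the same way. The second inequality in \eqref{eq:testY} follows from $\abs{\yy_{\omega_s}^*(f)}\le N_s(f)$.

We turn to the first inequality in \eqref{eq:testY}. If $\abs{E}=m$, then
\[
\sum_{a\in E}\sum_{s\in\Gamma}\abs{\yy_{\omega_s}(a)}\le\sum_{s\in\Sigma}s^{-1/p}\min\{m,2s\}\lesssim m^{1/p'},
\]
which bounds the weak $\ell_p$ norm. Since $\sum_j r_j^{-\delta}\log_2r_j<\infty$, it only remains to prove that
\begin{equation}\label{eq:small}
\sum_{t\in\Sigma}N_t(\yy_\omega)\lesssim r_j^{-\delta},\qquad j\in\NN,\; s\in\Sigma_j,\;\omega\in\Omega_s.
\end{equation}
Write $\omega=(A,\varepsilon)$, and let $B$ be the block that contains $A$. We split the sum into three parts.

Let $t\in\Sigma_j$. Since $\pi$ is one-to-one on $B$, we have $\yy_\omega(b)=\yy_\omega(\pi(b))$ for every $b\in B$. If $B'$ is another block of $V_{j+1}$, then $\yy_\omega$ vanishes on $B'$, and $\yy_\omega(\pi(b))\ne0$ for at most $2r_j$ points $b\in B'$. Hence
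\[
N_t(\yy_\omega)\le2r_j\,s^{-1/p}\,t^{-1/p'}\le2/r_j.
\]
These terms add up to at most $2(\log_2r_j)/r_j\lesssim r_j^{-\delta}$.

Let $t\in\Sigma_i$ with $i<j$. Then $t\le r_j\le s/r_j$, and $N_t(\yy_\omega)\le2(t/s)^{1/p}$ by \eqref{eq:Ns}. These terms add up to $O(r_j^{-1/p})$.

Let $t\in\Sigma_i$ with $i>j$. Then $t\ge r_j^4\ge sr_j$, and $N_t(\yy_\omega)\le2(s/t)^{1/p'}$ by \eqref{eq:Ns}. These terms add up to $O(r_j^{-1/p'})$. This proves \eqref{eq:small}.
\end{proof}

Let $\WW$ be any $p$-admissible space over $V$. For a bounded linear operator $T$ on $\WW_0$ and $j\in\NN$ we set
\begin{align*}
\beta_j(T)&=\frac1{\abs{V_j}}\sum_{a\in V_j}\ee_a^*(T\ee_a),\\
\gamma_j(T)&=\frac1{\abs{V_{j+1}}}\sum_{b\in V_{j+1}}(\ee_b^*-\ee_{\pi(b)}^*)\bigl(T(\ee_b+\ee_{\pi(b)})\bigr).
\end{align*}
Let $\Ave$ denote the expectation when the $\omega_s\in\Omega_s$, $s\in\Sigma$, are chosen independently and uniformly. If $s\in\Sigma_j$, each point of $V_{j+1}$ belongs to a random member of $\mathcal A_s$ with probability $s/\abs{V_{j+1}}$. So, averaging first over the signs,
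\begin{equation}\label{eq:ave}
\Ave\,\yy_{\omega_s}^*(T\yy_{\omega_t})=
\begin{cases}\gamma_j(T)&\text{if }s=t\in\Sigma_j,\\0&\text{if }s\ne t.\end{cases}
\end{equation}

The following is the version of Enflo's criterion that suits our setting.

\begin{lemma}\label{lem:Enflo}
Let $\WW$ be a $p$-admissible space over $V$. Suppose that there is a relatively compact set $K\subseteq\WW_0$ such that
\begin{equation}\label{eq:K}
\sum_{j=1}^\infty\abs{\gamma_j(T)}\lesssim\sup_{f\in K}\norm{Tf}
\end{equation}
for all bounded linear operators $T$ on $\WW_0$. Then $\WW_0$ fails the compact approximation property.
\end{lemma}

\begin{proof}
For $a\in V_j$ put
\[
\uu_a=\frac1{D_j}\sum_{b\in\pi^{-1}(a)}\ee_b,\qquad\uu_a^*=\frac1{D_j}\sum_{b\in\pi^{-1}(a)}\ee_b^*.
\]
By \ref{A2} and \ref{A1}, $\norm{\uu_a}\lesssim D_j^{-1/p'}\le r_j^{-\delta}$ and $\norm{\uu_a^*}\lesssim D_j^{-1/p}\le r_j^{-\delta}$. Since $\lim_j2^jr_j^{-\delta}=0$, the set
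\[
K'=K\cup\{\ee_a\colon a\in V_1\}\cup\bigcup_{j=1}^\infty\left\{2^j\norm{\uu_a^*}\ee_a,\;2^j\uu_a\colon a\in V_j\right\}
\]
is relatively compact. Expanding $\gamma_j(T)$ and using Lemma~\ref{lem:design}(i), we get
\[
\gamma_j(T)=\beta_{j+1}(T)-\beta_j(T)+\frac1{\abs{V_j}}\sum_{a\in V_j}\bigl(\uu_a^*(T\ee_a)-\ee_a^*(T\uu_a)\bigr).
\]
The last term is $O(2^{-j}\sup_{f\in K'}\norm{Tf})$. Telescoping and applying \eqref{eq:K}, we find $C$ such that
\[
\abs{\beta_j(T)}\le C\sup_{f\in K'}\norm{Tf}
\]
for all $j$ and all $T$.

By \ref{A2}, the unit vectors form a weakly null family. Indeed, if a functional $f^*$ satisfies $\abs{f^*(\ee_a)}\ge\eta>0$ for all $a$ in a finite set $A$, then $\eta\abs{A}\lesssim\norm{f^*}\abs{A}^{1/p}$, which bounds $\abs{A}$. Hence, if $T$ is compact, then $\norm{T\ee_a}\to0$, and so $\lim_j\beta_j(T)=0$. Since $\beta_j(\Id)=1$ for all $j$, we conclude that $\sup_{f\in K'}\norm{f-Tf}\ge1/C$ for every compact operator $T$.
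\end{proof}

\begin{proposition}\label{prop:Y}
If $\lim_jL_j=\infty$, then $\YY_0$ fails the compact approximation property.
\end{proposition}

\begin{proof}
Let $K$ be the set of all vectors
\begin{equation}\label{eq:z}
z=\sum_{j=1}^J\frac1{L_j}\sum_{s\in\Sigma_j}\yy_{\omega_s},\qquad J\in\NN,\;\omega_s\in\Omega_s.
\end{equation}
Given $J_0$, the part of $z$ with $j\le J_0$ ranges over a finite set and, by \eqref{eq:testY}, the remaining part has norm at most $C\sup_{j>J_0}1/L_j$. So, $K$ is relatively compact.

Given $T$ and $J$, pick unimodular scalars with $\lambda_j\gamma_j(T)=\abs{\gamma_j(T)}$, and put
\[
z^*=\sum_{j=1}^J\lambda_j\sum_{s\in\Sigma_j}\yy_{\omega_s}^*.
\]
By \eqref{eq:testY}, $\norm{z^*}\le1$. By \eqref{eq:ave}, with $z$ as in \eqref{eq:z},
\[
\sum_{j=1}^J\abs{\gamma_j(T)}=\Ave\,z^*(Tz)\le\sup_{f\in K}\norm{Tf}.
\]
Now apply Lemma~\ref{lem:Enflo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
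Pick $0<\theta<1$ with $1+2\theta\le\alpha$, and build $\YY$ from
\[
L_j=\min\left\{\log_2r_j,\;\lceil j^{1+1/\theta}\rceil\right\}\approx j^{1+1/\theta},\qquad j\in\NN.
\]
Let $\WW=(\ell_p,\YY)_{\theta,2}$ and $\XX=\WW_0$, and let $\XB$ be any enumeration of the unit vectors. By Lemmas~\ref{lem:Y}, \ref{lem:interp} and \ref{lem:AG}, $\XX$ is superreflexive and $\XB$ is an almost greedy basis of $\XX$ with $\udf_m\approx m^{1/p}$. Coordinate projections are contractive on $\ell_p$. So, by interpolation, \eqref{eq:SA} and \eqref{eq:logstar},
\[
\unc_m[\XB,\XX]\lesssim\Bigl(\sum_{j\le\log^*m}j^{1+1/\theta}\Bigr)^\theta\le(\log^*m)^{1+2\theta},\qquad m\ge2.
\]

Fix $j$, and consider $z=\sum_{s\in\Sigma_j}\yy_{\omega_s}$ and $z^*=\sum_{s\in\Sigma_j}\yy^*_{\omega_s}$. Lemma~\ref{lem:test}, inequality \eqref{eq:interp}, and interpolation of the linear functional $z^*$ give
\[
\norm{z}_\XX\lesssim L_j^{(1-\theta)/p},\qquad\norm{z^*}_{\XX^*}\lesssim L_j^{(1-\theta)/p'}.
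\]
By \eqref{eq:ave}, $\Ave\,z^*(Tz)=L_j\gamma_j(T)$. Thus there are finite subsets $K_j$ of the unit ball of $\XX$ such that
\[
\abs{\gamma_j(T)}\lesssim L_j^{-\theta}\max_{f\in K_j}\norm{Tf}\approx j^{-1-\theta}\max_{f\in K_j}\norm{Tf}
\]
for all $j$ and all $T$. Therefore, the relatively compact set $K=\bigcup_jj^{-\theta/2}K_j$ satisfies \eqref{eq:K}, and $\XX$ fails the compact approximation property by Lemma~\ref{lem:Enflo}. The last assertion holds because the approximation property passes to complemented subspaces.
\end{proof}

\section{Conditionality parameters and the bounded approximation property}\label{sect:BAP}\noindent
A greedy set of $f$ can lie anywhere in $\NN$. To produce linear operators, we first show that every vector has a bounded coordinate projection lying between two finite sets that do not depend on the vector.

Distinct sets $G_1,\dots,G_M$, $M\ge2$, form a \emph{sunflower} with \emph{kernel} $H$ if $G_i\cap G_k=H$ whenever $i\ne k$. By the Erd\H{o}s--Rado lemma \cite{ER}, any family of more than $k!\,(M-1)^k$ sets with $k$ elements contains a sunflower with $M$ members. Hence, a family of sets with at most $s$ elements that contains no such sunflower has at most $(s+1)!\,M^s$ members.

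\begin{lemma}\label{lem:sunflower}
Let $\XB$ be a quasi-greedy basis of a Banach space $\XX$ that satisfies \eqref{eq:power}. There is a constant $C$ with the following property. For every finite set $F\subseteq\NN$ with $N:=\abs{F}\ge2$ there is a set $F'\supseteq F$ with $\abs{F'}\le2^{N^C}$ such that, for each $f$ in the unit ball of $\XX$, there is a set $A$ with
\[
F\subseteq A\subseteq F',\qquad\norm{S_A(f)}\le C.
\]
\end{lemma}

\begin{proof}
All implied constants in this proof depend only on the basis. For $\norm{f}\le1$, put
\[
B_f=F\cup\{n\in\NN\colon\abs{\xx_n^*(f)}>1/N\}.
\]
This is the union of a greedy set of $f$ and at most $N$ indices whose coefficients have modulus at most $1/N$. So, $\norm{S_{B_f}(f)}\lesssim1$. By \eqref{eq:TQG} and \eqref{eq:power}, there is an integer $s$ with $N\le s\lesssim N^{1/\mu}$ such that $\abs{B_f}\le s$ for all $f$.

Let $\Lambda$ be a $(1/s)$-net of $\{\lambda\in\FF\colon\abs{\lambda}\le\sup_n\norm{\xx_n^*}\}$ with $\ell:=\abs{\Lambda}\lesssim s^2$. For each $f$, choose a map $\lambda_f\colon B_f\to\Lambda$ with $\abs{\lambda_f(n)-\xx_n^*(f)}\le1/s$, and let $G_f\subseteq\NN\times\Lambda$ be its graph. Given any finite set $G\subseteq\NN\times\Lambda$, put
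\[
\xx_G=\sum_{(n,\lambda)\in G}\lambda\,\xx_n.
\]
We have $\norm{\xx_{G_f}}\lesssim1$. Splitting $G$ according to the value of $\lambda$, we also get
\begin{equation}\label{eq:petals}
\norm{\xx_G}\lesssim\ell\abs{G}^\nu.
\end{equation}
Let $M\ge2$ be the least integer with $\ell\,(Ms)^\nu\le M$. Since $\nu<1$, the numbers $s$, $\ell$ and $M$ are bounded by a fixed power of $N$.

Divide the family $\{G_f\colon\norm{f}\le1\}$ into at most $\ell^N$ classes according to the intersection with $F\times\Lambda$. In each class, select a maximal subfamily that contains no sunflower with $M$ members. Let $F'$ be the set of first coordinates of the elements of all the selected sets. Then $F\subseteq F'$ and
\[
\abs{F'}\le s\,\ell^N(s+1)!\,M^s\le2^{N^C}
\]
for a suitable constant $C$.

Fix $f$. If $G_f$ has been selected, take $A=B_f$. Otherwise, by maximality, $G_f$ and $M-1$ selected sets from its class form a sunflower $G_1,\dots,G_M$. The kernel $H$ is the graph of the restriction of $\lambda_f$ to some set $A$. We have $F\subseteq A$ because all the $G_i$ lie in the same class, and $A\subseteq F'$ because $H$ is contained in a selected set. If $P$ is the union of the pairwise disjoint sets $G_i\setminus H$, then $\abs{P}\le Ms$ and
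\[
\xx_H=\frac1M\sum_{i=1}^M\xx_{G_i}-\frac1M\,\xx_P.
\]
By \eqref{eq:petals} and the choice of $M$, $\norm{\xx_H}\lesssim1$. Since $\norm{S_A(f)-\xx_H}\lesssim\abs{A}/s\le1$, we are done.
\end{proof}

As in \cite{JS}, we obtain uniformly bounded operators by averaging along a rapidly increasing chain.

\begin{proof}[Proof of Theorem~\ref{thm:BAP}]
Let $C$ be as in Lemma~\ref{lem:sunflower}, and let $D$ be such that $\unc_m\le D\log^*m$ for infinitely many $m$. Let $F_0\subseteq\NN$ be any finite set so large that $\abs{F_0}\ge2$ and $N^C\le2^N$ for all $N\ge\abs{F_0}$. Define $F_{j+1}=F_j'$ for $j\ge0$. Then
\[
\log^*\abs{F_j}\le\log^*\abs{F_0}+2j.
\]
Choose $m$ with $\unc_m\le D\log^*m$ and $J:=\lfloor(\log^*m)/3\rfloor>\log^*\abs{F_0}$. We have $\log^*\abs{F_J}<3J\le\log^*m\le5J$. Hence $\abs{F_J}\le m$ and $\unc_m\le5DJ$. Consider the finite-rank operator
\[
T=\frac1J\sum_{j=0}^{J-1}S_{F_j}.
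\]
Given $\norm{f}\le1$, pick sets $F_j\subseteq A_j\subseteq F_{j+1}$ with $\norm{S_{A_j}(f)}\le C$. The sets $A_j\setminus F_j$, $0\le j<J$, are pairwise disjoint, and their union $E$ is contained in $F_J$. Therefore,
\[
\norm{Tf}=\frac1J\Bigl\|\sum_{j=0}^{J-1}S_{A_j}(f)-S_E(f)\Bigr\|\le C+\frac{\unc_m}{J}\le C+5D.
\]
Moreover, $T\xx_n=\xx_n$ for $n\in F_0$. Since the bound does not depend on $F_0$, and $\XB$ spans a dense subspace, $\XX$ has the bounded approximation property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}]
A basis as in (i) satisfies \eqref{eq:power} with $\mu=\nu=1/p$. So, (i) implies (ii) by Theorem~\ref{thm:BAP}. Conversely, assume (ii) and build $\YY$ from
\[
L_j=\min\left\{\log_2r_j,\;\left\lceil\inf_{m\ge r_j}\frac{\kappa_m}{\log^*m}\right\rceil\right\},\qquad j\in\NN.
\]
Since $\lim_jL_j=\infty$, the space $\YY_0$ fails the approximation property by Proposition~\ref{prop:Y}. By Lemmas~\ref{lem:Y} and \ref{lem:AG}, its unit vectors form an almost greedy basis with $\udf_m\approx m^{1/p}$. By \eqref{eq:SA} and \eqref{eq:logstar},
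\[
\unc_m\lesssim1+\left(1+\frac{\kappa_m}{\log^*m}\right)\log^*m\lesssim\kappa_m,\qquad m\ge2.\qedhere
\]
\end{proof}

\section{Existence of quasi-greedy bases in reflexive spaces}\label{sect:exist}\noindent
Kalton and Peck \cite{KP} proved that the superreflexive space $Z_2$ has a Schauder basis and the following properties (see \cite[\S\S5--6]{KP}).
\begin{enumerate}[label=(Z\arabic*), leftmargin=*]
\item\label{Z1} $Z_2$ is isomorphic to its dual.
\item\label{Z2} Every normalized Schauder basic sequence in $Z_2$ has a subsequence equivalent to the unit vector system of either $\ell_2$ or the Orlicz space $\ell_\Phi$, where $\Phi(t)=t^2\log^2t$ near zero.
\item\label{Z3} No complemented subspace of $Z_2$ is isomorphic to $\ell_2$.
\end{enumerate}
The fundamental function of $\ell_\Phi$ is equivalent to $m^{1/2}\log(m+1)$. We combine these facts with the duality argument of \cite{DKKT}, applied to a subsequence of the basis.

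\begin{proof}[Proof of Theorem~\ref{thm:KP}]
Suppose that $(\xx_n)_{n=1}^\infty$ is a quasi-greedy basis of $Z_2$. By Theorem~\ref{thm:W}, the functionals $\xx_n^*$ separate points so, by reflexivity, they span a dense subspace of $Z_2^*$. Hence both $(\xx_n)_{n=1}^\infty$ and $(\xx_n^*)_{n=1}^\infty$ are semi-normalized and weakly null. By the Bessaga--Pe{\l}czy\'nski selection principle, \ref{Z1} and \ref{Z2}, there is an infinite set $\mathcal N\subseteq\NN$ such that each of $(\xx_n)_{n\in\mathcal N}$ and $(\xx_n^*)_{n\in\mathcal N}$ is equivalent to the unit vector system of $\ell_2$ or of $\ell_\Phi$. Accordingly, there are $a,b\in\{0,1\}$ such that, for $A\subseteq\mathcal N$ with $\abs{A}=m$,
\[
\Bigl\|\sum_{n\in A}\xx_n\Bigr\|\approx m^{1/2}\log^a(m+1),\qquad
\Bigl\|\sum_{n\in A}\xx_n^*\Bigr\|\approx m^{1/2}\log^b(m+1).
\]
By \eqref{eq:TQG}, if $\norm{f}\le1$, the $k$th largest of the numbers $\abs{\xx_n^*(f)}$, $n\in\mathcal N$, is $O(k^{-1/2}\log^{-a}(k+1))$. Summing over $k\le m$ gives
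\[
\Bigl\|\sum_{n\in A}\xx_n^*\Bigr\|\lesssim m^{1/2}\log^{-a}(m+1).
\]
Thus $a=b=0$, that is, both subsequences are equivalent to the unit vector system of $\ell_2$. Then $f\mapsto\sum_{n\in\mathcal N}\xx_n^*(f)\,\xx_n$ is a bounded projection onto a copy of $\ell_2$, which contradicts \ref{Z3}.
\end{proof}

We now work toward Theorem~\ref{thm:PS}. In the next two lemmas, $\XX$ is a reflexive sequence space over $\NN$ whose unit vectors form a normalized $1$-unconditional basis. We regard functionals as sequences. The first lemma provides substitutes for the averages used in the method of Dilworth, Kalton and Kutzarova \cite{DKK}.

\begin{lemma}\label{lem:flat}
Let $0<\eta<1$ and $n_0\ge0$. There are nonnegative $\vv,\vv^*\in c_{00}$, supported on $\{n\colon n>n_0\}$, such that
\[
\norm{\vv}\le1,\qquad\norm{\vv}_\infty\le\eta,\qquad\norm{\vv^*}_{\XX^*}\le2,\qquad\vv^*(\vv)=1,
\]
and $\vv^*(\Ind_B)\le\eta$ for every finite set $B$ with $\norm{\Ind_B}\le1/\eta$.
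\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of all finite sets $B$ with $\norm{\Ind_B}\le1/\eta$. It is closed under taking subsets. Since $\XX$ does not contain $c_0$, no infinite set has all its finite subsets in $\mathcal F$. So, $\mathcal F$ is a countable compact subset of $\{0,1\}^\NN$. Each $g\in c_{00}$ defines a function $\widehat g\in C(\mathcal F)$ by $\widehat g(B)=g(\Ind_B)$, and $\norm{\widehat g}_\infty\le\norm{g}_{\XX^*}/\eta$.

By a theorem of Pe{\l}czy\'nski and Semadeni \cite{PSem}, every closed infinite-dimensional subspace of $C(\mathcal F)$ contains $c_0$. Since $\XX^*$ is reflexive, the map $g\mapsto\widehat g$ is not bounded below on any infinite-dimensional subspace. Hence there is $g\in c_{00}$, supported beyond $n_0$, with $\norm{g}_{\XX^*}=1$ and $\norm{\widehat g}_\infty\le\eta/8$. Put $h=\abs{g}$. Passing to the subsets on which the real and imaginary parts of $g$ have constant sign, we get $h(\Ind_B)\le\eta/2$ for all $B\in\mathcal F$.

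Pick $u\ge0$, supported on the support of $h$, with $\norm{u}=h(u)=1$. The set $B=\{n\colon u(n)>\eta\}$ belongs to $\mathcal F$. So, $\vv=u-S_B(u)$ satisfies $h(\vv)\ge1-h(\Ind_B)\ge1/2$. Take $\vv^*=h/h(\vv)$.
\end{proof}

Applying Lemma~\ref{lem:flat} recursively, we obtain a partition of $\NN$ into consecutive finite intervals $(I_k)_{k=1}^\infty$, a decreasing sequence $(\eta_k)_{k=1}^\infty$ with
\[
0<\eta_k\le2^{-k},\qquad\eta_k\sum_{i<k}\abs{I_i}\le1,
\]
and pairs $(\vv_k,\vv_k^*)$, supported on $I_k$, that satisfy the conclusion of the lemma with $\eta=\eta_k$. Let $P_k$ be the coordinate projection onto $I_1\cup\dots\cup I_k$. We agree that $I_0=\emptyset$ and $P_0=P_{-1}=0$.

\begin{lemma}\label{lem:DKK}
Let $\norm{\cdot}_\circ$ be a norm on $c_{00}$ such that, for $f\in c_{00}$ and $k\in\NN$,
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=iii]
\item $\norm{f}_\circ\lesssim\norm{f}+\sum_i\abs{\vv_i^*(f)}$;
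\item $\norm{P_kf}_\circ\lesssim\norm{f}_\circ$; and
\item $f=g+\sum_i\lambda_i\vv_i$ for some $g\in c_{00}$ and $(\lambda_i)_{i=1}^\infty\in c_{00}$ with $\norm{g}+\sup_i\abs{\lambda_i}\lesssim\norm{f}_\circ$.
\end{enumerate}
Then the unit vectors form a quasi-greedy basis of the completion of $(c_{00},\norm{\cdot}_\circ)$.
\end{lemma}

\begin{proof}
By (i) and (iii), $\norm{f}_\infty\lesssim\norm{f}_\circ\lesssim\norm{f}_1$, so the unit vectors form a basis. It suffices to bound the greedy projections of vectors $f\in c_{00}$. Indeed, a small perturbation makes strict the inequalities that define a given greedy set, and then the set is greedy for all nearby vectors.

By homogeneity, we can assume that $\norm{f}_\circ$ equals a fixed constant so small that $\norm{g}\le1$ and $\abs{\lambda_i}\le1$ in (iii). Let $A\ne\emptyset$ be a greedy set of $f$. We can assume that $t=\min_{n\in A}\abs{f(n)}>0$. Let $k\ge0$ be the least integer with $2\eta_{k+1}<t$, and put $B=A\cap\bigcup_{i>k}I_i$. Then
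\[
S_A(f)=P_{k-1}f-P_{k-1}(f-S_A(f))+S_{A\cap I_k}(f)+S_B(f).
\]
We check that each term is bounded in the norm $\norm{\cdot}_\circ$. For the first one this is (ii). The second one vanishes if $k=0$; otherwise $t\le2\eta_k$, and its $\ell_1$-norm is at most $t\sum_{i<k}\abs{I_i}\le2$. The third one is supported on $I_k$ and has norm at most $2$ in $\XX$, so (i) applies.

On $B$ we have $\abs{f-g}\le\eta_{k+1}<t/2\le\abs{f}/2$. Hence $\abs{f}\le2\abs{g}\le2$ and $\abs{g}\ge\eta_{k+1}$ on $B$. It follows that $\norm{S_B(f)}\le2$, and that $\norm{\Ind_B}\le1/\eta_{k+1}\le1/\eta_i$ for $i>k$. Consequently,
\[
\sum_i\abs{\vv_i^*(S_B(f))}\le2\sum_{i>k}\vv_i^*(\Ind_B)\le2\sum_{i>k}\eta_i\le2,
\]
and (i) bounds the fourth term as well.
\end{proof}

The vectors $\vv_k$ need not span a complemented subspace. We get around this with a dichotomy of the kind used in \cite{PS}: if the relevant operators are unbounded, that fact itself yields a conditional basis.

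\begin{proof}[Proof of Theorem~\ref{thm:PS}]
We can assume that the given basis is unconditional. If $\XX$ is not reflexive then, since it does not contain $c_0$, it contains a complemented copy of $\ell_1$ (see \cite[\S3.3]{AK}). In that case $\XX\simeq\XX\oplus\ell_1$, and we take the direct sum of the given basis and a conditional quasi-greedy basis of $\ell_1$ \cite{DM}. So, after renorming and normalizing, we can assume that we are in the setting of Lemma~\ref{lem:DKK}. Define linear maps on $c_{00}$ by
\[
Rf=\sum_k\vv_{2k}^*(f)\,\vv_{2k-1},\qquad R'f=\sum_k\vv_{2k-1}^*(f)\,\vv_{2k}.
\]

Suppose first that $R$ is unbounded in the norm of $\XX$. Since $R^2=0$, the map $\Id+R$ is a bijection of $c_{00}$. So, $\norm{f}_\circ=\norm{f+Rf}$ is a norm whose completion is isometric to $\XX$. Condition (i) of Lemma~\ref{lem:DKK} is clear. We have
\[
\abs{\vv_{2k}^*(f)}=\abs{\vv_{2k}^*(f+Rf)}\le2\norm{f}_\circ,
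\]
which gives (iii) with $g=f+Rf$. It also gives (ii), because $P_{2k}$ commutes with $R$ and $(P_{2k-1}R-RP_{2k-1})f=\vv_{2k}^*(f)\,\vv_{2k-1}$. Thus the unit vectors form a quasi-greedy basis of the completion. Let $S$ be the coordinate projection onto $\bigcup_kI_{2k}$. For $g\in c_{00}$ and $f=g-Rg$ we have
\[
\norm{f}_\circ=\norm{g},\qquad\norm{Sf}_\circ=\norm{Sg+Rg}\ge\norm{Rg}.
\]
Hence $S$ is unbounded, and the basis is conditional. If $R'$ is unbounded, we argue in the same way with the roles of even and odd indices exchanged.

Suppose now that both $R$ and $R'$ are bounded. Then
\[
Qf=R'Rf=\sum_k\vv_{2k}^*(f)\,\vv_{2k}
\]
defines a bounded projection of $\XX$ onto the closed span of the block basic sequence $(\vv_{2k})_{k=1}^\infty$. By the theorem of Pe{\l}czy\'nski and Singer, $Q(\XX)$ has a normalized conditional Schauder basis $(\ww_k)_{k=1}^\infty$. Put
\[
\norm{f}_\circ=\norm{f-Qf}+\Bigl\|\sum_k\vv_{2k}^*(f)\,\ww_k\Bigr\|,\qquad f\in c_{00}.
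\]
The map $f\mapsto(f-Qf,\sum_k\vv_{2k}^*(f)\,\ww_k)$ takes $c_{00}$ onto a dense subspace of $\ker Q\oplus Q(\XX)$. So, the completion is isomorphic to $\XX$. Condition (i) of Lemma~\ref{lem:DKK} is clear. Since $Q$ commutes with every $P_k$ and $(\ww_k)_{k=1}^\infty$ is a normalized Schauder basis, (ii) holds, and so does (iii) with $g=f-Qf$. Thus the unit vectors form a quasi-greedy basis of the completion. This basis is conditional, because the disjointly supported sequence $(\vv_{2k})_{k=1}^\infty$ is equivalent, in the norm $\norm{\cdot}_\circ$, to $(\ww_k)_{k=1}^\infty$.
\end{proof}

\end{document}
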